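\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VR}[1]{\textnormal{VR}(#1)}
\newcommand{\dVR}[1]{\overrightarrow{\textnormal{VR}}(#1)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
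\newtheorem{definition}{Definition}

\begin{document}

\title{A sharp McCord-type realization theorem for point clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite subset of Euclidean space, viewed at a fixed scale, is a closure space. By a theorem of Mili\'cevi\'c and Scoville it has the weak homotopy type of its Vietoris-Rips complex. We determine how large the ambient dimension must be for these spaces to realize all finite complexes of a given dimension. For $k\ge 2$, every finite $k$-dimensional simplicial complex is homotopy equivalent to the Vietoris-Rips complex of a finite subset of $\R^{2k-1}$, whereas the product of $k$ figure eights cannot be realized in $\R^{2k-2}$. \v{C}ech complexes and digital images need at least $2k$ dimensions. In particular, every finitely presented group is the fundamental group of a point cloud in $\R^3$. We also show that the homology of a connected point cloud in $\R^3$ can be prescribed in all positive degrees at once. Finally, six points show that in $\R^3$ the projection of a Vietoris-Rips complex to its shadow need not be injective on fundamental groups. This answers a question of Chambers, de Silva, Erickson and Ghrist, contrary to the expectation of Adamaszek, Frick and Vakili.
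\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

The theorem of \citet{McCord1966} on finite topological spaces has two halves. The first replaces a finite space by a finite simplicial complex of the same weak homotopy type, which makes its invariants accessible. The second says that every finite complex occurs, which tells us what values those invariants can take. The first half was recently extended to finite closure spaces, or equivalently to finite digraphs.

\begin{theorem}[\citealp{MS2024}]\label{theorem:MS}
Every finite digraph $(X,E)$, regarded as a closure space, receives a weak homotopy equivalence $|\dVR{X,E}|\to (X,E)$ from its directed Vietoris-Rips complex. This map induces isomorphisms on singular homology.
\end{theorem}

For arbitrary digraphs, the second half follows from McCord's. However, the closure spaces met in applications are far from arbitrary. Typically one is given a \emph{point cloud}, that is, a finite set $P\subset\R^d$, together with a scale $r>0$. One then forms the graph $(P,E_r)$ in which $xE_ry$ if and only if $|x-y|\le r$. After rescaling we may take $r=1$, and we write $\VR{P}$ for the clique complex of $(P,E_1)$. In view of Theorem \ref{theorem:MS}, the second half of McCord's theorem becomes the following question: which homotopy types are of the form $\VR{P}$ with $P\subset\R^d$?

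In the plane, \citet{CdSEG2010} proved that $\VR{P}$ has the same fundamental group as its \emph{shadow}, the union of the convex hulls of its simplices. This group is therefore free. They showed that the comparison with the shadow fails in $\R^4$ and left $\R^3$ open. \citet{AFV2017} proved that in $\R^3$ the projection to the shadow is surjective on $\pi_1$. They expected it to be an isomorphism, and noted that $H_1(\VR{P})$ would then be torsion-free. They also realized every compact polyhedron in $\R^d$ by a point cloud in $\R^d$. Together with a theorem of \citet{Stallings1965}, this realizes all finite $k$-complexes in $\R^{2k}$. That route cannot give a smaller dimension, because $(S^1\vee S^1)^k$ is not homotopy equivalent to any compact polyhedron in $\R^{2k-1}$ \citep{BKK2002}.

Our main result is that Vietoris-Rips complexes do better than polyhedra by exactly one dimension.

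\begin{theorem}[Theorem \ref{theorem:main}]\label{theorem:intro_main}
Let $k\ge 2$.
\begin{enumerate}
\item For each finite simplicial complex $K$ of dimension at most $k$ there is a finite set $P\subset\R^{2k-1}$ with $|\VR{P}|\simeq |K|$. Hence there is a weak homotopy equivalence $|K|\to (P,E_1)$.
\item If $|K|=(S^1\vee S^1)^k$, then neither conclusion holds for any finite set $P\subset\R^{2k-2}$.
\end{enumerate}
\end{theorem}

The case $k=2$ settles the questions about $\R^3$ mentioned above. A second construction, special to that dimension, also gives control of the higher homology.

\begin{theorem}[Theorem \ref{theorem:three_space}]\label{theorem:intro_three}
Every finitely presented group is the fundamental group of $(P,E_1)$ for some finite $P\subset\R^3$. For any finitely generated abelian groups $G_1,\dots,G_n$ there is a finite $P\subset\R^3$ such that $(P,E_1)$ is path-connected, $H_i(P,E_1)\cong G_i$ for $1\le i\le n$, and $H_i(P,E_1)=0$ for $i>n$.
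\end{theorem}

To prove Theorem \ref{theorem:intro_main}(1), we place points near two parallel hyperplanes at distance about $1$. The edges between the two layers follow an immersion of the attaching spheres of the top cells. At a double point of this immersion, we arrange for the two branches to pass through each other with no such edge joining them. If the edges move horizontally by at most about $\eps$, the room available for this maneuver is of order $\eps^4$.

Part (2) uses very little Euclidean geometry. It follows from an obstruction that applies to any graph whose neighborhoods are cut out by half-spaces.

\begin{theorem}[Theorem \ref{theorem:obstruction} and Lemma \ref{lemma:tripod}]
Let $(X,E)$ be a finite graph and let $\Phi\colon X\to\R^n$ be a map such that every set $\{y\,|\,xEy\}$ is the preimage of a closed half-space. If some map $(S^1\vee S^1)^k\to|\VR{X,E}|$ is injective on $\pi_1$, then $n\ge 2k$.
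\end{theorem}

The paper is organized as follows. Section \ref{section:discussion} gives applications, starting with the six-point configuration on which our constructions are modeled. Section \ref{section:background} fixes notation and lists the results we quote. Section \ref{section:tools} develops three tools for Vietoris-Rips complexes, and Section \ref{section:main_results} uses them to prove the main theorems. The second construction in $\R^3$ is carried out in the Appendix.

\subsection*{Related works}
We indicate the closest earlier results and the ideas we take from them.

\paragraph{Realization in discrete homotopy theory.}
Theorem \ref{theorem:MS} has an independent counterpart for undirected graphs in \citet{Trevino2024}. Realization theorems are also known for the cubical homotopy theories of graphs \citep{CK2026} and digraphs \citep{EIXYZ2026}. Those concern different invariants and put no geometric condition on the graph. For digital images, \citet{LS2022} identified the fundamental group with that of the clique complex and showed that it is free in dimension two.

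\paragraph{Euclidean Vietoris-Rips complexes.}
The closest works are \citet{CdSEG2010} and \citet{AFV2017}; see \citet{KMM2026} for recent results on shadows. Section \ref{section:sampling} adapts the sampling arguments of \citet{Latschev2001} and \citet{AFV2017}. Configurations lying near two parallel affine subspaces at unit distance are a known source of large homology groups \citep{Goff2011,Droz2012,CdSO2014}. The plan of the Appendix, in which a three-colored complex is placed near the vertices of an equilateral triangle, comes from \citet{CdSEG2010}. They used it for \emph{quasi}-Rips complexes, where edges of length close to $1$ may be included or omitted at will. We have no such freedom, and this is why the crossings are needed.

\paragraph{Obstructions to embedding.}
The use of $(S^1\vee S^1)^k$, and of a product of tripods in its universal cover, is due to \citet{BKK2002}, who build on work of van Kampen and Flores. Their argument requires a contractible manifold of the ambient dimension. A Vietoris-Rips complex provides no such manifold, and Lemma \ref{lemma:clopen} takes its place. The averaging step in that lemma is akin to the proof in \citet{CdSEG2010} that the shadow projection is bijective on components. Borsuk-Ulam methods for relations defined by half-spaces have been developed in a different direction by \citet{FHV2026}.

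\section{Consequences for Applied Topology}\label{section:discussion}

The first example is self-contained. The others follow from the theorems stated above.

\begin{example}\label{example:six_points}
Consider the six points
\[p_\pm=(0,0,\pm101),\qquad u_\pm=(\pm100,0,-72),\qquad w_\pm=(0,\pm100,72)\]
at scale $r=201$, so that $r^2=40401$. We have $|p_+-p_-|=202$ and $|u_+-u_-|=|w_+-w_-|=200$. The squared distance from either $u$ to either $w$ is $40736$. The squared distance from either $p$ to any $u$ or $w$ is at most $100^2+173^2=39929$. The maximal simplices of the Vietoris-Rips complex are thus the four triangles
\[\{p_\pm,u_+,u_-\},\qquad \{p_\pm,w_+,w_-\}.\]
They form two discs that meet only in $p_+$ and $p_-$, so the complex is homotopy equivalent to $S^1$. Its shadow is a union of two convex quadrilaterals with the common diagonal $[p_-,p_+]$, and is contractible. Hence the shadow projection is not injective on $\pi_1$. This was the one case left undecided by \citet{CdSEG2010}.
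\end{example}

\begin{example}
Theorem \ref{theorem:intro_main} gives a point cloud in $\R^3$ whose Vietoris-Rips complex is homotopy equivalent to $\R P^2$. Its first Betti number is $1$ over $\Z/2$ and $0$ over any field of another characteristic. So the number of loops found in three-dimensional data at a single scale can depend on the coefficients. The configuration need not be degenerate. After a slight increase of the scale no distance equals the scale, and then all sufficiently small perturbations of the points give the same complex.
\end{example}

\begin{example}
The \v{C}ech complex of a point cloud in $\R^d$ is the nerve of finitely many closed balls. The clique complex of a digital image in $\Z^d$, with the adjacency $\|x-y\|_\infty\le1$, is the nerve of the closed unit cubes centered at its points. Replacing the balls or cubes by slightly larger open ones does not change the nerve. So in both cases the complex is homotopy equivalent to an open subset of $\R^d$. If that subset is homotopy equivalent to $(S^1\vee S^1)^k$, then its universal cover is a contractible $d$-manifold on which a product of $k$ nonabelian free groups acts properly discontinuously. By \citet{BKK2002} this forces $d\ge 2k$. Thus point clouds in $\R^{2k-1}$ realize all $k$-complexes through their Vietoris-Rips complexes, while \v{C}ech complexes and digital images in that dimension do not.
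\end{example}

\begin{example}
No algorithm decides, given a finite set $P\subset\Z^3$ and an integer $r>0$, whether $(P,E_r)$ is simply connected. Indeed, by perturbing and rescaling, the clouds in Theorem \ref{theorem:intro_three} may be taken to have this form. Given a finite presentation, search through all connected pairs $(P,r)$ and all sequences of Tietze transformations until the presentation is matched with the edge-path presentation of some $\VR{P,E_r}$. The search terminates by Theorem \ref{theorem:intro_three}. An algorithm as above would therefore recognize the trivial group, contradicting the Adian-Rabin theorem \citep{Rabin1958}. In the plane the fundamental group is free, so the same problem is decided by computing $H_0$ and $H_1$.
\end{example}

\section{Background}\label{section:background}

\subsection{Graphs and point clouds}
A \textbf{graph} $(X,E)$ is a set with a reflexive symmetric relation. It is a closure space in which the closure of $A\subset X$ consists of the points related to some point of $A$. The smallest neighborhood of $x$ is $U_x=\{y\,|\,xEy\}$. The \textbf{Vietoris-Rips complex} $\VR{X,E}$ has as simplices the nonempty finite sets of pairwise related points. For graphs it coincides with the directed complex of Theorem \ref{theorem:MS}. When $E$ is understood and $A\subset X$, we write $\VR{A}$ for the complex of the induced subgraph.

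Topological terms applied to a simplicial complex refer to its geometric realization. A point $\mu$ of the realization is a convex combination of vertices, and $\supp\mu$ is the simplex formed by the vertices with positive coefficient.

\begin{definition}
A finite set $P\subset\R^d$ \textbf{realizes} a complex $K$ if $\VR{P}=\VR{P,E_1}$ is homotopy equivalent to $K$.
\end{definition}

A vertex $x$ of a finite graph is \textbf{dominated} by $y\ne x$ if $U_x\subset U_y$. The link of $x$ is then a cone with apex $y$, so deleting $x$ does not change the homotopy type of the Vietoris-Rips complex.

\subsection{Nerves and mapping cones}

\begin{theorem}[{\citealp{McCord1966}; \citealp[Proposition 1.6]{Quillen1978}}]\label{theorem:fiber}
Let $K$ and $N$ be finite simplicial complexes, and let $c$ be an inclusion-reversing map from the simplices of $K$ to the simplices of $N$. Suppose that the subcomplex $\{\tau\in K\,|\,\sigma\subset c(\tau)\}$ is contractible for every $\sigma\in N$. Then the induced map of barycentric subdivisions is a homotopy equivalence.
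\end{theorem}

\begin{theorem}[{Nerve theorem; \citealp[Section 4.G]{Hatcher2002}}]\label{theorem:nerve}
Consider a finite open cover of a compact metrizable space in which every nonempty intersection is contractible. Then the map to the nerve given by a subordinate partition of unity is a homotopy equivalence.
\end{theorem}

We write $\Cone(f)$ for the unreduced mapping cone of $f\colon D\to Y$. Its homotopy type is unchanged by a homotopy of $f$, and by composing $f$ with a homotopy equivalence on either side. If $(L,D)$ is a CW pair with $L$ contractible, then $Y\cup_fL\simeq\Cone(f)$.

\subsection{Results from geometric topology}

\begin{theorem}[\citealp{Stallings1965}; see \citealp{DR1993}]\label{theorem:stallings}
For $m\ge1$, every finite complex of dimension at most $m$ is homotopy equivalent to a compact polyhedron in $\R^{2m}$.
\end{theorem}

\begin{theorem}[{Borsuk-Ulam; \citealp[Section 4]{Deimling1985}}]\label{theorem:borsuk}
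Let $\Omega\subset\R^l$ be a bounded open set with $0\in\Omega=-\Omega$. If $n<l$, then every continuous odd map $\partial\Omega\to\R^n$ has a zero.
\end{theorem}

We also use two standard facts from differential topology. A smooth map from a closed $m$-manifold to $\R^{2m}$ can be $C^\infty$-approximated by immersions whose only multiple points are finitely many transverse double points \citep[Chapters II and III]{GG1973}. An orientation-preserving diffeomorphism germ $(\R^n,q)\to(\R^n,q)$ is the germ of a diffeomorphism supported in an arbitrarily small ball about $q$ \citep[Chapter 8]{Hirsch1976}.

\section{Homotopy theory for Vietoris-Rips complexes}\label{section:tools}

The first two subsections prepare for the construction, and the third prepares for the obstruction.

\subsection{Samples of polyhedra}\label{section:sampling}
The next two lemmas are variants of results in \citet[Section 5]{AFV2017}. We include proofs because our samples need not lie on the polyhedron, and because we need control of the homotopy equivalence.

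\begin{lemma}\label{lemma:star}
Let $R\ge1$, let $F\subset\R^d$ be star-shaped about $o\in F$, and let $P$ be a finite subset of the closed ball of radius $R$ about $o$. Suppose that every point of each of the sets $P$ and $F$ is within $1/(20R^2)$ of a point of the other. Then $\VR{P}$ is contractible.
\end{lemma}

\begin{proof}
Take $o=0$ and put $s=1/(2R)$. Delete the points of $P$ of norm greater than $1/2$ in order of decreasing norm. We show that each such point $x$ is dominated at the time it is deleted.

Let $x'=(1-s/|x|)x$. Since $F$ is star-shaped, $x'$ is within $1/(20R^2)$ of a point of $F$. So there is $x''\in P$ with $|x''-x'|\le 1/(10R^2)<s$. Then $|x''|<|x|$, so $x''$ is still present. Let $y$ be a remaining point with $|x-y|\le1$. From $|y|\le|x|$ we get $2\langle x-y,x\rangle\ge|x-y|^2$. Therefore
\[|y-x'|^2\le\Big(1-\frac{s}{|x|}\Big)|x-y|^2+s^2\le 1-\frac sR+s^2=1-\frac1{4R^2}.\]
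Hence $|y-x''|\le 1-1/(8R^2)+1/(10R^2)<1$, and $x''$ dominates $x$. The points left at the end span a nonempty simplex.
\end{proof}

Let $\pr\colon\R^n\times\R\to\R^n$ be the projection. We call the last coordinate the \textbf{height}.

\begin{lemma}\label{lemma:sampling}
Let $N$ be a finite geometric simplicial complex in $\R^n$ such that every subset of $|N|$ of diameter at most $1$ lies in the open star of a vertex. Put $R=\diam|N|+1$ and $\delta=1/(40R^2)$. Let $T\subset|N|$ be a finite set that meets every open simplex in a $\delta$-dense subset. Let $A\subset|N|\times[-\delta,\delta]$ be finite, with $T\subset\pr(A)$. Then there is a homotopy equivalence $c\colon|\VR{A}|\to|N|$ such that for each $\mu$ there is an $a\in\supp\mu$ with $|c(\mu)-\pr(a)|\le\mesh(N)$.
\end{lemma}

\begin{proof}
For $\tau\in\VR{A}$, let $c(\tau)$ be the set of vertices of $N$ whose open stars contain $\pr(\tau)$. By hypothesis this is a nonempty simplex of $N$, and $c$ reverses inclusions. For $\sigma\in N$ we have
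\[\{\tau\,|\,\sigma\subset c(\tau)\}=\VR{A_\sigma},\qquad A_\sigma=\{a\in A\,|\,\pr(a)\in\st(\sigma)\},\]
where $\st(\sigma)$ is the open star. The set $\st(\sigma)\times\{0\}$ is star-shaped about the barycenter of $\sigma$. Each of its points is within $2\delta$ of a point of $A_\sigma$, and conversely. So $\VR{A_\sigma}$ is contractible by Lemma \ref{lemma:star}, and $c$ induces a homotopy equivalence by Theorem \ref{theorem:fiber}.

A point $\mu$ lies in the simplex of the barycentric subdivision spanned by some chain $\{a\}\subset\dots\subset\supp\mu$. Its image lies in the closed simplex $c(\{a\})$, which also contains $\pr(a)$.
\end{proof}

\subsection{Graphs with two layers}

\begin{lemma}\label{lemma:two_layers}
Let $(X,E)$ be a finite graph with $X=A\sqcup B$. Suppose that $\VR{B}$ is contractible, and that for each $a\in A$ the points of $U_a\cap B$ are pairwise related. Let $D\subset\VR{A}$ be the subcomplex of simplices whose vertices have a common neighbor in $B$. Then
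\[\VR{X}\simeq\Cone\big(D\hookrightarrow\VR{A}\big).\]
\end{lemma}

\begin{proof}
Let $L$ consist of the simplices $\tau\in\VR{X}$ for which $\tau\cap A$ is empty or belongs to $D$. Then $\VR{X}=\VR{A}\cup L$ and $\VR{A}\cap L=D$, so it suffices to show that $L$ is contractible. Go through the simplices $\sigma\in D$ in order of decreasing dimension, each time removing from $L$ all simplices that contain $\sigma$. When $\sigma$ is reached, its link is the full simplex on its common neighbors in $B$, and this set is nonempty. Each removal is therefore a collapse. What remains is $\VR{B}$.
\end{proof}

\subsection{Coincidences in the universal cover}\label{section:coincidences}

\begin{definition}
A finite graph $(X,E)$ is \textbf{linearly separated in $\R^n$} if there are a map $\Phi\colon X\to\R^n$ and affine functions $\ell_x\colon\R^n\to\R$, $x\in X$, such that $xEy$ if and only if $\ell_x(\Phi(y))\ge0$.
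\end{definition}

\begin{example}\label{example:paraboloid}
For a finite set $P\subset\R^d$, the graph $(P,E_1)$ is linearly separated in $\R^{d+1}$ by the usual lift to a paraboloid. Take $\Phi(y)=(y,|y|^2)$ and $\ell_x(u,s)=1-|x|^2+2\langle x,u\rangle-s$. Then $\ell_x(\Phi(y))=1-|x-y|^2$.
\end{example}

Fix a linearly separated graph and a component $L$ of its Vietoris-Rips complex. Let $\pi\colon\widetilde L\to L$ be the universal cover, a locally finite simplicial complex. For vertices of $\widetilde L$, write $a\sim b$ if they are equal or span an edge. Then
\begin{equation}\label{eq:lifting}
a\sim b,\quad b\sim b',\quad \pi(a)\,E\,\pi(b')\qquad\Longrightarrow\qquad a\sim b'.
\end{equation}
Indeed, $\{\pi(a),\pi(b),\pi(b')\}$ is a simplex of $L$, and its lift at $b$ contains $a$ and $b'$ by unique lifting of edges.

Extend $\Phi\circ\pi$ affinely over simplices, and denote the resulting map again by $\Phi\colon|\widetilde L|\to\R^n$. Define
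\begin{align*}
W&=\{(\mu,\nu)\in|\widetilde L|\times|\widetilde L|\,:\,\Phi(\mu)=\Phi(\nu)\},\\
W_0&=\{(\mu,\nu)\in W\,:\,a\sim b\text{ for some }a\in\supp\mu\text{ and }b\in\supp\nu\}.
\end{align*}
The set $W_0$ contains the diagonal. It is invariant under exchanging the factors and under the diagonal action of the deck group.

\begin{lemma}\label{lemma:clopen}
The set $W_0$ is both open and closed in $W$.
\end{lemma}

\begin{proof}
Let $(\mu,\nu)\in W$. Every sufficiently close pair $(\mu',\nu')\in W$ satisfies $\supp\mu\subset\supp\mu'$ and $\supp\nu\subset\supp\nu'$. We show that such a pair lies in $W_0$ if and only if $(\mu,\nu)$ does. One direction is clear from the inclusions. For the other, suppose that $a\sim b$ with $a\in\supp\mu'$ and $b\in\supp\nu'$.

The vertex $\pi(a)$ is related to the image of every vertex of $\supp\mu$. Hence
\[\ell_{\pi(a)}(\Phi(\nu))=\ell_{\pi(a)}(\Phi(\mu))\ge0.\]
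As $\ell_{\pi(a)}$ is affine, there is $b'\in\supp\nu$ with $\pi(a)E\pi(b')$. Both $b$ and $b'$ lie in $\supp\nu'$, so \eqref{eq:lifting} gives $a\sim b'$. In the same way $\ell_{\pi(b')}(\Phi(\mu))=\ell_{\pi(b')}(\Phi(\nu))\ge0$, so there is $a'\in\supp\mu$ with $\pi(b')E\pi(a')$. Since $b'\sim a\sim a'$, a second use of \eqref{eq:lifting} gives $b'\sim a'$. Thus $(\mu,\nu)\in W_0$.
\end{proof}

\section{Main results}\label{section:main_results}

We prove the obstruction first. We then define the point cloud and compute its homotopy type.

\subsection{The obstruction}

\begin{theorem}\label{theorem:obstruction}
Let $Y$ be a finite connected complex with a path metric, and give its universal cover $\widetilde Y$ the lifted metric. Suppose there is a continuous map $\gamma\colon\R^l\to\widetilde Y$ such that $\dist(\gamma(z),\gamma(-z))\to\infty$ as $|z|\to\infty$. Let $(X,E)$ be linearly separated in $\R^n$. If some map $g\colon Y\to|\VR{X,E}|$ is injective on $\pi_1$, then $n\ge l$.
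\end{theorem}

\begin{proof}
Let $L$ be the component containing $g(Y)$, and use the notation of Section \ref{section:coincidences}. Choose a lift $\tilde g\colon\widetilde Y\to|\widetilde L|$. It is equivariant with respect to the injection $g_*$ of deck groups.

We first show that $\dist(y,y')$ is bounded on the pairs with $(\tilde g(y),\tilde g(y'))\in W_0$. Let $Q\subset\widetilde Y$ be a compact set whose translates cover $\widetilde Y$. The supports of the points of $\tilde g(Q)$ lie in a finite set $S$ of vertices. Suppose that $y\in\alpha Q$ and $y'\in\alpha'Q$ form such a pair. Then $g_*(\alpha^{-1}\alpha')$ takes a vertex of $S$ to a vertex equal or adjacent to one of $S$. Only finitely many deck transformations do this, since $\widetilde L$ is locally finite and the action is free. As $g_*$ is injective, there are only finitely many possibilities for $\alpha^{-1}\alpha'$. This gives the bound.

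Put $\Gamma=\tilde g\circ\gamma$ and consider the odd map
\[F\colon\R^l\to\R^n,\qquad F(z)=\Phi(\Gamma(z))-\Phi(\Gamma(-z)).\]
Let $Z=F^{-1}(0)$ and $Z_0=\{z\,|\,(\Gamma(z),\Gamma(-z))\in W_0\}\subset Z$. By Lemma \ref{lemma:clopen}, both $Z_0$ and $Z\setminus Z_0$ are closed in $\R^l$. We have $0\in Z_0=-Z_0$. Moreover, $Z_0$ is bounded, by the previous paragraph and the hypothesis on $\gamma$.

Choose $s>0$ smaller than the distance from $Z_0$ to $Z\setminus Z_0$ (any $s>0$ if the latter is empty), and let $\Omega$ be the open $s$-neighborhood of $Z_0$. Then $\Omega$ is bounded, $0\in\Omega=-\Omega$, and $F$ has no zero on $\partial\Omega$. Theorem \ref{theorem:borsuk} gives $n\ge l$.
\end{proof}

\begin{lemma}\label{lemma:tripod}
For $Y=(S^1\vee S^1)^k$, a map $\gamma$ as in Theorem \ref{theorem:obstruction} exists with $l=2k$.
\end{lemma}

\begin{proof}
By taking products, it suffices to treat $k=1$. Then $\widetilde Y$ is a tree, and it contains three geodesic rays that meet only in their common initial point. Identify $\R^2$ with $\{z\in\R^3\,|\,z_1+z_2+z_3=0\}$. If $z_i$ is a largest coordinate of $z$, let $\gamma(z)$ be the point of the $i$-th ray at distance $\max(z)-\operatorname{median}(z)$ from the initial point. This distance is zero when the largest coordinate is not unique, so $\gamma$ is well defined and continuous. The point $\gamma(-z)$ lies on the ray of a smallest coordinate, at distance $\operatorname{median}(z)-\min(z)$. Hence $\dist(\gamma(z),\gamma(-z))=\max(z)-\min(z)$, which tends to infinity with $|z|$.
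\end{proof}

\subsection{A normal form for attaching maps}
Fix $m\ge1$ and a finite connected simplicial complex $K$ of dimension at most $m+1$. Our goal is to realize $K$ in $\R^{2m}\times\R$.

\begin{lemma}\label{lemma:normal_form}
There are a finite geometric simplicial complex $N$ in $\R^{2m}$, a closed smooth $m$-manifold $M$, a smooth immersion $f\colon M\to|N|\subset\R^{2m}$, and a set of double points of $f$, called \textbf{joints}, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The only multiple points of $f$ are finitely many double points. Near each of them, the two branches are open subsets of orthogonal affine $m$-planes.
\item Let $\overline M$ be obtained from $M$ by identifying the two preimages of each joint, and let $\bar f\colon\overline M\to|N|$ be the induced map. Then $\Cone(\bar f)\simeq|K|$.
\item Every subset of $|N|$ of diameter at most $1$ lies in the open star of a vertex. Every point of $\R^{2m}$ within $\mesh(N)+1$ of $f(M)$ lies in $|N|$.
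\end{enumerate}
\end{lemma}

\begin{proof}
After wedging on a simplex, we may assume that $K$ has $J\ge1$ simplices of dimension $m+1$. By Theorem \ref{theorem:stallings}, its $m$-skeleton is homotopy equivalent to a connected compact polyhedron in $\R^{2m}$. Let $|N|$ be a regular neighborhood of that polyhedron. Up to homotopy equivalence, $|K|$ is obtained from $|N|$ by attaching $J$ discs along a smooth map $f$ from a disjoint union of $m$-spheres $M=S_1\sqcup\dots\sqcup S_J$ to the interior of $|N|$. We may change $f$ by any homotopy.

The interior of $|N|$ is connected. So we can arrange that, for each $i<J$, a small disc of $S_i$ crosses a small disc of $S_{i+1}$ transversally. These intersections survive a small perturbation that makes $f$ an immersion with only transverse double points. At each double point, some orientation-preserving diffeomorphism germ takes the two branches to orthogonal planes. Extend these germs to a diffeomorphism supported in small disjoint balls inside $|N|$, and compose $f$ with it. This preserves the homotopy class of $f$ and gives (a).

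For each $i<J$, declare one double point between $S_i$ and $S_{i+1}$ to be a joint. Making the same identifications on the $J$ discs gives a chain of discs $Q\supset\overline M$, which is contractible. Hence $\Cone(\bar f)\simeq|N|\cup_{\bar f}Q\simeq|K|$, which is (b).

Finally, triangulate $|N|$ with mesh less than half the distance from $f(M)$ to $\R^{2m}\setminus|N|$. A sufficiently large dilation then gives (c), by the Lebesgue number lemma.
\end{proof}

\subsection{Definition of \texorpdfstring{$P$}{P}}\label{section:definition_of_P}
Give $M$ the Riemannian metric induced by $f$, with distance $d_M$ (infinite between components). Call a double point a \textbf{crossing} if it is not a joint. Of the two preimages of each crossing, call one \textbf{upper} and the other \textbf{lower}. Both preimages of a joint are called lower. The upper and lower points are the \textbf{special} points of $M$.

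We first fix some data that do not depend on the small parameter.
\begin{itemize}
\item Choose $\eta>0$ such that the balls of radius $2\eta$ about the special points are disjoint, and each is mapped isometrically onto a flat disc in one of the planes of Lemma \ref{lemma:normal_form}(a).
\item Choose a smooth function $\chi\colon M\to[0,1]$ that equals $1$ within distance $\eta$ of each upper point and $0$ within distance $\eta$ of each lower point.
\item Choose $0<r_0<\eta/2$ such that, for every $x\in M$, the open ball $B_M(x,r_0)$ is convex and the function $y\mapsto|f(x)-f(y)|^2$ has Hessian at least the metric on that ball. Here a set is \textbf{convex} if any two of its points are joined by a unique minimizing geodesic, and this geodesic lies in the set. Such an $r_0$ exists because $M$ is compact and the Hessian at $y=x$ is twice the metric.
\item Let $\delta$ and $T$ be as in Lemma \ref{lemma:sampling}. Let $F'\subset\R^{2m}$ be a closed ball of radius $\diam|N|$ containing $|N|$, and let $T'\subset F'$ be finite and $\delta$-dense.
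\end{itemize}

Now let $0<\eps<\min(r_0,\sqrt\delta,1/5)$ and put $h=\sqrt{1-\eps^2}$. The construction rests on the identity
\[2\eps^2+\big(h-(1-h)\big)^2=1+2(1-h)^2>1.\]
Since also $1-h<\eps^2$, we can choose $t$ slightly larger than $1-h$ and $\rho$ slightly smaller than $\eps$ so that
\begin{equation}\label{eq:parameters}
0<\rho<\eps,\qquad 0<t<\eps^2,\qquad h+t>1,\qquad 2\rho^2+(h-t)^2>1.
\end{equation}
For $x,y\in M$, define points of $\R^{2m}\times\R$ by
\[a(x)=\big(f(x),\,t\chi(x)\big),\qquad b(y)=\big(f(y),\,h+t\chi(y)\big),\]
and put
\[\lambda_x(y)=|a(x)-b(y)|^2=|f(x)-f(y)|^2+\big(h+t\chi(y)-t\chi(x)\big)^2.\]
Because $1-(h-t)^2\le\eps^2+2t<3\eps^2$, we have
\begin{equation}\label{eq:near}
\lambda_x(y)\le1\quad\Longrightarrow\quad|f(x)-f(y)|<2\eps.
\end{equation}
We take $\eps$ small enough that the following two statements hold.
\begin{enumerate}[label=(\roman*)]
\item Each $\lambda_x$ is strictly convex on $B_M(x,r_0)$. This is possible because the Hessian of its second summand is $O(\eps^2)$, uniformly in $x$.
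\item If $|f(x)-f(y)|<2\eps$ and $d_M(x,y)\ge r_0$, then $x$ and $y$ lie within distance $\eta$ of the two different preimages of one double point. This is possible by compactness of $\{(x,y)\,|\,d_M(x,y)\ge r_0\}$.
\end{enumerate}
Define
\[V_x=\{y\in B_M(x,r_0)\,|\,\lambda_x(y)<1\}.\]
By (i), this is an open convex neighborhood of $x$. If $x$ and $y$ are within $\eta$ of the same special point, then $\lambda_x(y)=d_M(x,y)^2+h^2$. For such pairs,
\begin{equation}\label{eq:flat}
y\in V_x\quad\Longleftrightarrow\quad d_M(x,y)<\eps.
\end{equation}

Call $x\in M$ \textbf{admissible} if $d_M(x,p)\ge\rho$ for every upper point $p$, and $d_M(x,p)\ge\eps+\rho$ for every lower point $p\ne x$. In particular, lower points are admissible.

\begin{lemma}\label{lemma:centers}
There are finite sets $X,Y\subset M$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The points of $X$ are admissible, and the sets $V_x$, $x\in X$, cover $M$.
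\item Every lower point $p$ belongs to $X$, and $V_p$ is the only member of this cover that meets $B_M(p,\rho)$.
\item Every nonempty intersection of members of the cover contains a point of $Y$.
\item The points of $Y$ have distance at least $\rho$ from all lower points. If $x\in X$, $y\in Y$ and $d_M(x,y)<r_0$, then $\lambda_x(y)\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check that the sets $V_x$ with $x$ admissible cover $M$, using \eqref{eq:flat}. An admissible point $y$ lies in $V_y$. A point at distance less than $\rho$ from an upper point $p$ is within $\rho<\eps$ of an admissible point on the sphere of radius $\rho$ about $p$. A point at distance less than $\eps$ from a lower point $p$ lies in $V_p$. A point whose distance from a lower point $p$ is in $[\eps,\eps+\rho)$ is within $\rho$ of an admissible point on the sphere of radius $\eps+\rho$ about $p$. Passing to a finite subcover gives $X$ and (a).

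Suppose that $x$ is admissible and that $V_x$ contains a point $y$ with $d_M(y,p)<\rho$, where $p$ is lower. Then $d_M(x,p)<r_0+\rho<\eta$. So \eqref{eq:flat} gives $d_M(x,p)<\eps+\rho$, and hence $x=p$. This proves (b).

By (b), every nonempty intersection of members of the cover has a nonempty open subset that avoids the balls $B_M(p,\rho)$ about the lower points. By (i), the finitely many level sets $\{y\in B_M(x,r_0)\,|\,\lambda_x(y)=1\}$, $x\in X$, are nowhere dense. Choose a point outside these level sets in each of the open subsets just described. The chosen points form a set $Y$ satisfying (c) and (d).
\end{proof}

We can now define the point cloud:
\[P=A\sqcup B,\qquad A=a(X)\cup\big(T\times\{-\delta\}\big),\qquad B=b(Y)\cup\big(T'\times\{1+\delta\}\big).\]
Near a crossing, the upper branch is raised by $t$ and has a hole of radius $\rho$ in the layer $A$. The lower branch has such a hole in the layer $B$. In Example \ref{example:six_points}, the two branches correspond to $\{u_+,u_-,p_+\}$ and $\{p_-,w_+,w_-\}$.

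\subsection{\texorpdfstring{$P$ realizes $K$}{P realizes K}}
We first list the edges between the two layers.

\begin{lemma}\label{lemma:edges}
The pairs in $A\times B$ at distance at most $1$ are exactly the pairs $(a(x),b(y))$ with $x\in X$ and $y\in Y\cap V_x$.
\end{lemma}

\begin{proof}
These pairs have distance less than $1$ by the definition of $V_x$. For the converse, note that $a(X)$ has heights in $[0,\eps^2]$ and $b(Y)$ has heights in $[1-\eps^2,1+\eps^2]$. As $\eps^2<\delta$, the points at heights $-\delta$ and $1+\delta$ have no neighbor in the opposite layer.

So suppose that $\lambda_x(y)\le1$ with $x\in X$ and $y\in Y$. If $d_M(x,y)<r_0$, then $y\in V_x$ by Lemma \ref{lemma:centers}(d). Otherwise, by \eqref{eq:near} and (ii), the points $x$ and $y$ are within $\eta$ of the two preimages $p$ and $p'$ of a double point, respectively. The branches are orthogonal, so
\[\lambda_x(y)=d_M(x,p)^2+d_M(y,p')^2+\big(h+t\chi(p')-t\chi(p)\big)^2.\]
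There are three cases.

\textbf{Case 1:} $p$ is upper and $p'$ is lower. Both distances are at least $\rho$, so $\lambda_x(y)\ge2\rho^2+(h-t)^2>1$ by \eqref{eq:parameters}. This is a contradiction.

\textbf{Case 2:} $p$ is lower and $p'$ is upper. Then $\lambda_x(y)\ge(h+t)^2>1$, again a contradiction.

\textbf{Case 3:} The double point is a joint. Then $d_M(x,p)^2+d_M(y,p')^2\le\eps^2$. Since $x$ is admissible, $x=p$, and so $a(x)=a(p')$. We have $p'\in X$ and $d_M(p',y)\le\eps<r_0$. Lemma \ref{lemma:centers}(d) gives $y\in V_{p'}$, so the pair has the stated form.
\end{proof}

\begin{proposition}\label{prop:realization}
The set $P\subset\R^{2m+1}$ realizes $K$.
\end{proposition}

\begin{proof}
The complex $\VR{B}$ is contractible by Lemma \ref{lemma:star}, applied with $F=F'\times\{1\}$ and $R=\diam|N|+1$. By \eqref{eq:near} and Lemma \ref{lemma:edges}, the neighbors of any point in the opposite layer form a set of diameter less than $5\eps<1$. Lemma \ref{lemma:two_layers} therefore gives
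\[\VR{P}\simeq\Cone\big(D\hookrightarrow\VR{A}\big),\]
where $D$ consists of all nonempty subsets of $a(X)$ with a common neighbor in $b(Y)$.

We next identify $D$ with a nerve. The map $a$ is injective except that it identifies the two preimages of each joint. For $v\in a(X)$, let $\overline V_v\subset\overline M$ be the image of the union of the sets $V_x$ with $x\in X$ and $a(x)=v$. By Lemma \ref{lemma:centers}(b), this union is the full preimage of $\overline V_v$ in $M$. So the sets $\overline V_v$ form an open cover of $\overline M$. By Lemma \ref{lemma:edges} and Lemma \ref{lemma:centers}(c), its nerve is $D$.

The set belonging to a joint is a wedge of two open discs, and the sets of different joints are disjoint. No set $V_x$ meets both discs of one joint, since their centers are at least $4\eta$ apart in $M$. It follows that every other nonempty intersection of the sets $\overline V_v$ is homeomorphic to an intersection of convex sets $V_x$, and is thus contractible. By Theorem \ref{theorem:nerve}, a subordinate partition of unity gives a homotopy equivalence $u\colon\overline M\to|D|$.

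Finally, let $c\colon|\VR{A}|\to|N|$ be the homotopy equivalence of Lemma \ref{lemma:sampling}. For $y\in\overline M$, every $v\in\supp u(y)$ satisfies $y\in\overline V_v$, and so $|\pr(v)-\bar f(y)|<2\eps$ by \eqref{eq:near}. Hence
\[|c(u(y))-\bar f(y)|<\mesh(N)+1.\]
By Lemma \ref{lemma:normal_form}(c), the straight line homotopy from $c\circ u$ to $\bar f$ stays in $|N|$. We conclude that
\[\VR{P}\simeq\Cone\big(D\hookrightarrow\VR{A}\big)\simeq\Cone(c\circ u)\simeq\Cone(\bar f)\simeq|K|.\qedhere\]
\end{proof}

\begin{theorem}\label{theorem:main}
Let $k\ge 2$.
\begin{enumerate}
\item For each finite simplicial complex $K$ of dimension at most $k$ there is a finite set $P\subset\R^{2k-1}$ with $|\VR{P}|\simeq |K|$. Hence there is a weak homotopy equivalence $|K|\to (P,E_1)$.
\item If $|K|=(S^1\vee S^1)^k$, then neither conclusion holds for any finite set $P\subset\R^{2k-2}$.
\end{enumerate}
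\end{theorem}

\begin{proof}
For (1), apply Proposition \ref{prop:realization} with $m=k-1$ to each component of $K$, and place the resulting clouds far apart. Composing with the map of Theorem \ref{theorem:MS} gives the weak homotopy equivalence.

For (2), suppose that either conclusion holds for some $P\subset\R^d$. By Theorem \ref{theorem:MS}, $\VR{P}$ is connected and has the same homotopy groups as $K$. As $K$ is aspherical, there is a homotopy equivalence $|K|\to|\VR{P}|$. Example \ref{example:paraboloid}, Theorem \ref{theorem:obstruction} and Lemma \ref{lemma:tripod} now give $d+1\ge2k$.
\end{proof}

\begin{remark}
The hypothesis $k\ge2$ is necessary in (1). For $P\subset\R$, every component of $\VR{P}$ is contractible, so a circle needs two dimensions.
\end{remark}

\subsection{Point clouds in \texorpdfstring{$\R^3$}{R3}}
The clouds constructed above have large diameter. For $k=2$ we can keep the diameter close to $1$, which leaves room to take suspensions. The following is proved in the Appendix.

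\begin{proposition}\label{prop:three_clusters}
Let $K$ be a finite connected simplicial complex of dimension at most $2$, and let $\theta>0$. Then $K$ is realized by a finite subset of $\R^3$ that lies within $\theta$ of the vertex set of an equilateral triangle of side $1$.
\end{proposition}

\begin{theorem}\label{theorem:three_space}
Every finite wedge of spaces $\Sigma^j|K|$, where $j\ge0$ and $K$ is a finite connected complex of dimension at most $2$, is realized in $\R^3$. In particular:
\begin{enumerate}
\item Every finitely presented group is the fundamental group of $(P,E_1)$ for some finite $P\subset\R^3$.
\item For any finitely generated abelian groups $G_1,\dots,G_n$ there is a finite $P\subset\R^3$ such that $(P,E_1)$ is path-connected, $H_i(P,E_1)\cong G_i$ for $1\le i\le n$, and $H_i(P,E_1)=0$ for $i>n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ realize $K$ as in Proposition \ref{prop:three_clusters}, with $\theta$ small and with the triangle horizontal and centered at the origin. For $j\ge1$, choose $j$ distinct lines through the origin close to the vertical axis. On each, take the two points of norm $\frac12+\kappa$. For small $\kappa>0$, two of these $2j$ points are more than $1$ apart exactly when they are antipodal, so their Vietoris-Rips complex is $S^{j-1}$. Their distances to the points of $P$ are close to $\sqrt{1/3+1/4}<1$. Adding them to $P$ thus gives the join $\VR{P}*S^{j-1}\simeq\Sigma^j|K|$.

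Next let $P$ and $P'$ realize connected complexes. After rotating, the first coordinate has a unique maximum on $P$, at $p$, and a unique minimum on $P'$, at $p'$. Translate $P'$ so that $p'=p+(1,0,0)$. Then $\{p,p'\}$ is the only edge between the two sets, so their union realizes the wedge.

For (1), take a presentation complex. For (2), take a wedge of spheres and of iterated suspensions of the complexes $S^1\cup_qe^2$, where the cell is attached with degree $q$. Theorem \ref{theorem:MS} transfers the conclusions to $(P,E_1)$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:three_clusters}}

We first put $K$ in a three-colored form. We then build, between two clusters, a forest that records which triangles share an edge.

\begin{lemma}\label{lemma:colored}
A finite connected simplicial complex $K$ of dimension at most $2$ is homotopy equivalent to a finite $2$-dimensional $\Delta$-complex $K'$ with vertex set $\{1,2,3\}$ in which every triangle has three distinct vertices and every edge lies in a triangle.
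\end{lemma}

\begin{proof}
Order the vertices of $K$ and collapse a spanning tree. This gives a complex with one vertex, a set $S$ of edges, and $2$-cells attached along words $xyz^{-1}$. Here $x,y,z\in S\cup\{*\}$, and $*$ stands for the empty word.

Let $K'$ have an edge $x_{ij}$ from $i$ to $j$ for each $x\in S\cup\{*\}$ and $1\le i<j\le3$. Write $[x,y,z]$ for a triangle with sides $x_{12}$, $y_{23}$ and $z_{13}$. Attach a triangle $[*,*,*]$, the triangles $[x,*,x]$ and $[*,x,x]$ for each $x\in S$, and one further triangle $[x,y,z]$ for each of the $2$-cells above.

Collapse the first triangle to a point. The triangles $[x,*,x]$ and $[*,x,x]$ become cells attached along $x_{12}x_{13}^{-1}$ and $x_{23}x_{13}^{-1}$. Their union with the $1$-skeleton deformation retracts to the wedge of the circles $x_{13}$. This retraction takes the remaining attaching words to the original words $xyz^{-1}$. Hence $K'\simeq K$.
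\end{proof}

For small $\eps>0$, let $h$ and $t$ be as in \eqref{eq:parameters}. In particular $2\eps^2+(h-t)^2>1$.

\begin{lemma}\label{lemma:wiring}
Fix a partition of $\{1,\dots,J\}$. There is a finite set $\Lambda\subset\R^2$ such that for all small $\eps$ there are sets
\[A\subset\eps\Lambda\times\{0,t\},\qquad B\subset\eps\Lambda\times\{h,h+t\}\]
with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $1\le s\le J$, the \textbf{terminals} $a_s=(0,10s\eps,0)$ and $b_s=(0,10s\eps,h)$ belong to $A$ and $B$, respectively. All other points of $A\cup B$ have first coordinate at least $\eps$.
\item The pairs in $A\times B$ at distance at most $1$ are the edges of a forest on $A\cup B$. Its trees correspond bijectively to the blocks of the partition, and $\{a_s,b_s\}$ is an edge of the tree of the block containing $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the blocks $1,2,\dots$. For block $i$, draw the horizontal segment from $(0,10s)$ to $(10i,10s)$ for each $s$ in the block, and join the right endpoints by the shortest vertical segment. This draws one tree for each block. Different trees meet only where a horizontal segment crosses a vertical one, at a point of $10\Z^2$.

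Mark the integer points of each tree, with an $A$-mark if the coordinate sum is even and a $B$-mark if it is odd. At each crossing, leave the vertical strand unchanged. On the horizontal strand, replace the marks at offsets $0,\pm1,\pm2$ from the crossing by the following, where a star indicates a \textbf{raised} mark:
\[\begin{array}{c|ccccccc}
\text{offset}&-5/2&-2&-1&0&1&2&5/2\\\hline
\text{mark}&A&B&A^*&B^*&A^*&B&A
\end{array}\]
The marks at offsets $\pm3$ are $B$-marks, so the two kinds still alternate along every tree. Let $\Lambda$ be the set of marked positions. An $A$-mark at $\xi$ gives the point $(\eps\xi,0)$ of $A$, and a $B$-mark at $\zeta$ gives the point $(\eps\zeta,h)$ of $B$. For a raised mark, add $t$ to the height.

Consider an $A$-mark at $\xi$ and a $B$-mark at $\zeta$. If both or neither are raised, the points are adjacent exactly when $|\xi-\zeta|\le1$. If only the $B$-mark is raised, they are not adjacent, because $h+t>1$. If only the $A$-mark is raised, they are adjacent when $|\xi-\zeta|\le1$ and are not adjacent when $|\xi-\zeta|\ge\sqrt2$; no intermediate distance occurs in this case. Hence the points are adjacent exactly when their marks are consecutive along one tree.

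Finally, add the points $b_s$ to $B$. The only neighbor of $b_s$ in $A$ is $a_s$, so this attaches one leaf for each $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three_clusters}]
Let $K'$ be as in Lemma \ref{lemma:colored}, with triangles numbered $1,\dots,J$. Let $v_1,v_2,v_3$ be the vertices of a horizontal equilateral triangle of side $h$, and let $e$ be the vertical unit vector. For $i<j$, let $n_{ij}$ be the horizontal outward unit normal to the side $[v_i,v_j]$. Apply Lemma \ref{lemma:wiring} to the partition of the triangles of $K'$ according to their edge from $i$ to $j$. Place the resulting sets by the isometry
\[(x_1,x_2,x_3)\longmapsto v_i+x_1n_{ij}+x_2e+x_3\,\frac{v_j-v_i}{h}.\]
Let $P$ be the union of the three images. The terminals are the points $v_i+10s\eps e$, and each is shared by two of the images. We have $P=P_1\sqcup P_2\sqcup P_3$, where $P_i$ lies within $O(\eps)$ of $v_i$. For small $\eps$, each $P_i$ is a simplex, and $P$ lies within $\theta$ of the vertices of a unit equilateral triangle.

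We claim that the only edges between $P_i$ and $P_j$ are those of the forest placed on the side $[v_i,v_j]$. Measure displacements along that side. No point of $P_i\cup P_j$ is displaced from its own vertex toward the other one by more than $\eps^2$. A nonterminal point coming from another side is displaced away from the other vertex by at least $\frac{\sqrt3}{2}\eps-\eps^2$, by Lemma \ref{lemma:wiring}(a). So any pair involving such a point has distance at least $h+\frac{\sqrt3}{2}\eps-2\eps^2$. This exceeds $1$ for small $\eps$, which proves the claim.

It follows that only terminals have neighbors in both other clusters. The simplices meeting all three clusters are thus the $J$ disjoint triangles $\{v_i+10s\eps e\,|\,i=1,2,3\}$. Let $L$ be the complex obtained from $\VR{P}$ by removing their interiors. A simplex meeting exactly two clusters has all its vertices in one tree. So $L$ is the union of the three simplices $P_i$ and the complexes $\VR{Q}$, where $Q$ runs over the vertex sets of the trees.

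Each $\VR{Q}$ is contractible. Indeed, if the tree has more than two vertices, take a leaf $x$, its neighbor $y$ in the tree, and another neighbor $x'$ of $y$ in the tree. Then $x'$ lies in the same cluster as $x$ and dominates $x$ in $Q$. Deleting leaves in this way reduces $Q$ to one edge.

The trees correspond to the edges of $K'$. Define a map $\psi$ from $|L|$ to the $1$-skeleton of $K'$ as follows. It sends the simplex $P_i$ to the vertex $i$. For a tree between $P_i$ and $P_j$, it sends $\mu\in|\VR{Q}|$ to the point of the corresponding edge whose barycentric coordinates are the total weights of $\mu$ on $P_i$ and on $P_j$.

The map $\psi$ factors through the homotopy equivalence that collapses each of the three simplices $P_i$ to a point. In that quotient, each $\VR{Q}$ has had two disjoint simplices collapsed, so it is still contractible. These contractible pieces meet only in the three collapsed points, and each is mapped to its edge by a homotopy equivalence relative to the two endpoints. Hence $\psi$ is a homotopy equivalence. It takes the boundary of the $s$-th removed triangle to the boundary of the $s$-th triangle of $K'$. Reattaching the triangles gives $\VR{P}\simeq K'\simeq K$.
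\end{proof}

\end{document}
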